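\documentclass[12pt]{amsart}
\usepackage{amssymb, fullpage}
\usepackage[mathscr]{euscript}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\newcommand{\nip}{\mathrm{NIP}}
\newcommand{\Sa}[1]{\ensuremath{\mathscr{#1}}}
\newcommand{\Cal}[1]{\ensuremath{\mathcal{#1}}}

\begin{document}
\title[]{Counting relations and types:\\ strong minimality and higher dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Warren's bound on the number of finite relations induced by a definable relation fails in strongly minimal structures, and find the optimal exponent which replaces it.
We deduce that Shelah's proposed type-counting criterion for $k$-dependence fails for complete theories, with any exponent below $k$.
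\end{abstract}

\section*{Introduction}
There are $2^{\Theta(m^2)}$ graphs on $m$ vertices, but a fixed semialgebraic relation induces only $2^{O(m \log m)}$ of them.
Much of the combinatorics of semialgebraic sets follows from model-theoretic tameness alone.
Is this count another example?
We show that it is not, and use this to settle the version for theories of a question of Shelah on counting types.

\medskip
Let $\Sa M$ be a structure and $\varphi(x_1,\ldots,x_k)$ be a formula, where $k \ge 2$ and each $x_i$ is a tuple of $d$ variables.
Any $a_1,\ldots,a_m \in M^d$ induce the relation
$$\{(i_1,\ldots,i_k) \in [m]^k : \Sa M \models \varphi(a_{i_1},\ldots,a_{i_k})\}.$$
The \textbf{speed} $s_\varphi(m)$ is the number of relations on $[m]$ which arise in this way.
It depends only on the theory of $\Sa M$.

\medskip
We have $\log s_\varphi(m) = O(m \log m)$ in real closed fields by Warren's theorem~\cite{warren}, and the same holds in algebraically closed fields~\cite{rbg}.
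A theorem of Macpherson gives $\log s_\varphi(m) \le m^{1 + o(1)}$ in any $\nip$ structure which is homogeneous in a finite relational language~\cite{mac}.
For general $\nip$ structures the known bound is much weaker: $\log s_\varphi(m) = O(m^{k - \varepsilon})$ for some $\varepsilon > 0$ depending on $\varphi$, see \cite{abbm, cpt, terry}.
That bound only uses the VC-dimension of $\varphi$, so one might expect tameness of the whole theory to bring the exponent down to $1$.
Even strong minimality does not.

\begin{thmA}
Fix $k \ge 2$ and $d \ge 1$, and let $x_1,\ldots,x_k$ be tuples of $d$ variables.
\begin{enumerate}[leftmargin=*]
\item In a strongly minimal structure every $\varphi(x_1,\ldots,x_k)$ satisfies $\log s_\varphi(m) = O(m^{k - 1/d}\log m)$.
\item For every real $\gamma$ with $1 \le \gamma < k - 1/d$ there is a countable strongly minimal structure and an atomic formula $\varphi(x_1,\ldots,x_k)$ such that $\log s_\varphi(m) = \Theta(m^\gamma \log m)$.
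\end{enumerate}
\end{thmA}

Here (1) is a combination of known results and (2) is new.
Taking $k = 2$ and $d$ large, we get a graph definable in a strongly minimal structure with more than $2^{m^{2 - \varepsilon}}$ labelled induced subgraphs on $m$ vertices, for all large $m$.

\medskip
We now turn to types.
Given a formula $\psi(x;y_1,\ldots,y_k)$, let $\pi_\psi(m)$ be the maximum number of $\psi$-types over a box $A_1 \times \cdots \times A_k$ with all sides of size $m$.
Then $\psi$ is \textbf{$k$-dependent} if $\pi_\psi(m) < 2^{m^k}$ for some $m$, and a theory is $k$-dependent if all such formulas are.
So $1$-dependence is $\nip$, and $k$-dependent theories are $(k+1)$-dependent.
When Shelah introduced this notion he also considered the condition $\log \pi_\psi(m) = O(m^{k-1})$ and asked how the two are related~\cite[\S 5(H)]{shelah}.
Chernikov, Palac\'in, and Takeuchi gave the answer for a single formula~\cite{cpt}.
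They showed that $\psi$ is $k$-dependent if and only if $\log \pi_\psi(m) = O(m^{k - \varepsilon})$ for some $\varepsilon > 0$, and that the exponent $k - 1$ is too small.
Their examples come from extremal hypergraph theory and give no control over the ambient theory.
This leaves the question for theories: if \emph{every} formula is $k$-dependent, is Shelah's exponent correct, at least up to $o(1)$?

\begin{thmB}
For every $k \ge 2$ and real $1 \le \gamma < k$ there is a $2$-dependent theory and a formula $\psi(x;y_1,\ldots,y_k)$ in single variables such that $\log \pi_\psi(m) = \Theta(m^\gamma \log m)$.
\end{thmB}

So the answer is no.
No exponent below $k$ works for all $k$-dependent theories, or even for all $2$-dependent theories.

\medskip
Both theorems come from an embedding theorem.
Say that a hypergraph is \textbf{eventually $\lambda$-sparse} if it is a disjoint union of nonempty finite hypergraphs $H_1,H_2,\ldots$ with the following property: for each $s$, and all sufficiently large $j$, every set $X$ of at most $s$ vertices of $H_j$ contains at most $\lambda|X|$ edges.
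Nothing is required of large subsets of $H_j$.

\begin{thmC}
Suppose that $H$ is an eventually $\lambda$-sparse $k$-hypergraph and $d > \lambda$ is an integer.
Then there is a countable strongly minimal structure $\Sa M$, an atomic formula $\varphi$, and an injection $\iota \colon H \to M^d$ such that $v_1,\ldots,v_k$ form an edge of $H$ if and only if $\Sa M \models \varphi(\iota(v_1),\ldots,\iota(v_k))$.
\end{thmC}

We prove this by running Hrushovski's construction~\cite{hrushovski} over an infinite base whose finite subsets may have very negative predimension.
Sparsity ensures that there are only finitely many minimal such subsets of each size, and this keeps the construction first order.
The amalgamation argument is Hrushovski's, see also \cite[\S 10.4]{tz}.
We include it since our base violates the usual hypotheses.
The link between his predimension and sparse random graphs is due to Baldwin and Shelah~\cite{bs}.
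The closest earlier use of this link that we know of is in \cite{adhms1}, where sparse random graphs are used to compute VC-densities in a stable theory.

\medskip
We do not know if Warren's bound holds in every o-minimal structure, or in every distal structure.
Our method says nothing about these cases.

\section*{Conventions and background}
We let $[m] = \{1,\ldots,m\}$ and take logarithms in base two.
Asymptotic notation refers to $m \to \infty$ with everything else fixed.
An \textbf{$r$-hypergraph}, for $r \ge 2$, is a set together with a collection of $r$-element subsets, called edges.
We consider it as a structure with one symmetric $r$-ary relation $R$.
Subsets always carry the induced hypergraph, and $e(X)$ is the number of edges contained in $X$.
Sparsity constants are positive real numbers.

\medskip
We use three results from the literature.
Facts~\ref{fact:vc} and \ref{fact:cross} are only needed for Theorem~A(1), and Fact~\ref{fact:comp} is only needed for Theorem~B.
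The first is a special case of \cite[Thm.~1.1]{adhms2}.

\begin{fact}\label{fact:vc}
Let $\theta(x;y)$ be a formula in a strongly minimal structure and $|x| = d$.
Then there is $C$ such that there are at most $Ct^d$ complete $\theta$-types over any $t \ge 1$ parameter tuples.
\end{fact}

Fact~\ref{fact:cross} is due to Chazelle and Welzl~\cite{cw}, with an improvement of Haussler, see \cite[\S 5.4]{matousek}.

\begin{fact}\label{fact:cross}
For every $d \ge 2$ and $C$ there is $C^*$ satisfying the following.
Let $\Cal S$ be a family of subsets of $[m]$ such that any $t \ge 1$ members of $\Cal S$ generate a boolean algebra with at most $Ct^d$ atoms.
Then there is a linear order on $[m]$ in which each member of $\Cal S$ separates at most $C^* m^{1 - 1/d}$ pairs of consecutive elements.
\end{fact}

Fact~\ref{fact:comp} is the Composition Lemma of Chernikov and Hempel~\cite{ch}.

\begin{fact}\label{fact:comp}
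Let $\Sa N$ be a structure and $\chi(z_1,\ldots,z_n)$ be a formula of an $\nip$ reduct of $\Sa N$.
Let $u_1,u_2,u_3$ be tuples of variables and let each of $g_1,\ldots,g_n$ be an $\Sa N$-definable function of two of these three tuples.
Then $\chi(g_1,\ldots,g_n)$ is a $2$-dependent formula in $(u_1;u_2,u_3)$.
\end{fact}

\section{Strongly minimal sets over a sparse base}\label{section:sm}
Fix $r \ge 2$.
All hypergraphs in this section are $r$-hypergraphs.
Let $X, Y$ be subsets of a hypergraph $N$, with $X$ finite.
Let $e(X/Y)$ be the number of edges which are contained in $X \cup Y$ but not in $Y$, and set
$$\delta(X/Y) = |X \setminus Y| - e(X/Y).$$
This is an integer or $-\infty$.
We say that $Y$ is \textbf{strong} in $N$, and write $Y \le N$, if $\delta(X/Y) \ge 0$ for all finite $X \subseteq N$.
Our goal is Proposition~\ref{prop:main}.

\begin{proposition}\label{prop:main}
Suppose that $G$ is eventually $c$-sparse for some $c < 1$.
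Then there is a countable strongly minimal hypergraph $M$ with $G \le M$.
\end{proposition}

\subsection{Primitive sets}
The following hold by counting edges, for finite $X, X'$ and $Y \subseteq Y'$.
\begin{align}
\delta(X \cup X'/Y) &= \delta(X/Y) + \delta(X'/X \cup Y) \label{eq:add}\\
\delta(X/Y') &\le \delta(X/Y \cup (X \cap Y')) \label{eq:mono}
\end{align}
By (\ref{eq:add}), if $Y \le N$ and $\delta(X/Y) = 0$ then $Y \cup X \le N$.
If $Y \le Y' \le N$ then $Y \le N$, as (\ref{eq:add}) and (\ref{eq:mono}) give $\delta(X/Y) \ge \delta(X \cap Y'/Y) + \delta(X/Y')$.
A union of a chain of strong subsets of $N$ is strong, as any failure is witnessed by finitely many edges.
We use these remarks freely.

\medskip
A nonempty finite set $B$ disjoint from $Y$ is \textbf{primitive} over $Y$ if $\delta(B/Y) = 0$ and $\delta(B'/Y) > 0$ for every nonempty proper subset $B'$ of $B$.
Its \textbf{base} is the set of points of $Y$ lying on one of the $|B|$ edges counted by $e(B/Y)$.
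So the base $A$ is finite, and $B$ is primitive over every set between $A$ and $Y$.

\begin{lemma}\label{lem:inout}
Suppose that $F \subseteq Y \le N$ and $C \subseteq N$ is primitive over $F$.
Then either $C \subseteq Y$, or $C$ is disjoint from $Y$ and every edge in $C \cup Y$ which meets $C$ lies in $C \cup F$.
In the second case $C$ is primitive over $Y$.
\end{lemma}

\begin{proof}
If $C \cap Y$ is a nonempty proper subset of $C$ then (\ref{eq:mono}) and (\ref{eq:add}) give
$$\delta(C/Y) \le \delta(C/F \cup (C \cap Y)) = -\delta(C \cap Y/F) < 0,$$
contradicting $Y \le N$.
If $C \cap Y = \varnothing$ then $0 \le \delta(C/Y) \le \delta(C/F) = 0$, so $e(C/Y) = e(C/F)$.
\end{proof}

A \textbf{pattern} $\rho$ is a finite hypergraph partitioned into sets $A_\rho$ and $B_\rho$ so that every edge meets $B_\rho$ and $B_\rho$ is primitive over $A_\rho$ with base $A_\rho$.
We allow $A_\rho = \varnothing$.
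Let $F$ be a tuple of distinct points of $N$ indexed by $A_\rho$; we also write $F$ for the underlying set.
A \textbf{copy} of $\rho$ over $F$ is a set $C \subseteq N \setminus F$ such that the indexing extends to a bijection $A_\rho \cup B_\rho \to F \cup C$ which takes the edges of $\rho$ onto the set of those edges in $F \cup C$ that meet $C$.
Thus a copy is primitive over $F$ with base $F$, and any primitive set is a copy of some pattern over its base.
Edges inside $F$ play no role.

\medskip
We let $N[\rho,F]$ be the hypergraph obtained by adding to $N$ a new copy of $\rho$ over $F$, and no other edges.
The new copy is primitive over $N$ with base $F$, so $N \le N[\rho,F]$.

\subsection{The theory}
For the rest of this section fix $c < 1$ and an eventually $c$-sparse hypergraph $G$, with finite pieces $G_1,G_2,\ldots$.
Let $P_j = G_1 \cup \cdots \cup G_j$.
Every edge of $G$ lies in a single piece, so for each $s$ we can fix $j(s)$ such that
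\begin{equation}\label{eq:sparse}
e(X) \le c|X| \quad \text{for all } X \subseteq G \setminus P_{j(s)} \text{ with } |X| \le s.
\end{equation}
Given a pattern $\rho$ with $a = |A_\rho|$ and $b = |B_\rho|$, let $t_\rho$ be the least integer exceeding $a/(1-c)$ and declare
$$\mu(\rho) = t_\rho + |P_{j(a + t_\rho b)}|.$$
Note that $\mu(\rho) \ge |A_\rho|$.
A hypergraph is \textbf{$\mu$-bounded} if, for every pattern $\rho$, it has at most $\mu(\rho)$ pairwise disjoint copies of $\rho$ over any tuple.
This property passes to subsets.

\begin{lemma}\label{lem:base}
$G$ is $\mu$-bounded.
\end{lemma}

\begin{proof}
Let $\rho, a, b$ be as above, $t = t_\rho$, and $P = P_{j(a + tb)}$.
Suppose that $G$ has more than $\mu(\rho)$ disjoint copies of $\rho$ over $F$.
At most $|P|$ of them meet $P$, so some $t$ of them, say $C_1,\ldots,C_t$, are disjoint from $P$.
Each point of $F$ shares an edge with a point of $C_1$, so $F$ is also disjoint from $P$.
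The set $F \cup C_1 \cup \cdots \cup C_t$ has $a + tb$ points and contains at least $tb$ edges.
By (\ref{eq:sparse}) we have $tb \le c(a + tb)$.
Hence $t \le a/(1-c)$, a contradiction.
\end{proof}

Let $\Cal K$ be the class of $\mu$-bounded hypergraphs $N$ extending $G$ with $G \le N$.
By Lemma~\ref{lem:base} we have $G \in \Cal K$.
Let $L$ be the language consisting of $R$ and a constant for each point of $G$.
The set $G$ is not definable, so the next lemma needs proof.

\begin{lemma}\label{lem:elementary}
$\Cal K$ is an elementary class of $L$-structures.
\end{lemma}

\begin{proof}
The diagram of $G$ and $\mu$-boundedness are first order.
Let $N$ be a hypergraph extending $G$.
It suffices to show that $G \le N$ if and only if
\begin{equation}\label{eq:axiom}
\delta(X/P_j) \ge 0 \quad \text{for all } s, \text{ all } j \ge j(s), \text{ and all } X \subseteq N \text{ with } |X| \le s,
\end{equation}
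as for fixed $s$ and $j$ this is expressed by an $L$-sentence.

\medskip
Suppose $G \le N$ and let $s,j,X$ be as in (\ref{eq:axiom}).
Let $X_0 = (X \cap G) \setminus P_j$.
No edge of $G$ meets both $X_0$ and $P_j$, so $\delta(X \cap G/P_j) = |X_0| - e(X_0)$, which is nonnegative by (\ref{eq:sparse}).
By (\ref{eq:add}) and (\ref{eq:mono}) we have $\delta(X/P_j) \ge \delta(X \cap G/P_j) + \delta(X/G) \ge 0$.

\medskip
Suppose that $G$ is not strong in $N$.
Then there is a finite $X \subseteq N \setminus G$ and $|X| + 1$ edges in $X \cup G$ which meet $X$.
These edges lie in $X \cup P_j$ for all large $j$, so (\ref{eq:axiom}) fails.
\end{proof}

If $N \in \Cal K$ then $G \le N \le N[\sigma,A]$ for any pattern $\sigma$ and suitable tuple $A$.
So $N[\sigma,A]$ is in $\Cal K$ if and only if it is $\mu$-bounded.
Lemma~\ref{lem:amalgam} describes how this can fail.

\begin{lemma}\label{lem:amalgam}
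Let $N \in \Cal K$, $E = N[\sigma,A]$, and $B = E \setminus N$.
Suppose that $C_1,\ldots,C_t$ are pairwise disjoint copies of $\rho$ over $F$ in $E$ and $t > \mu(\rho)$.
Then some $C_i$ is contained in $B$, and $F \subseteq A \cup B$.
If $F$ is disjoint from $B$ then some $C_i$ is equal to $B$.
\end{lemma}

\begin{proof}
Suppose first that $F \subseteq N$.
As $N$ is $\mu$-bounded, some $C_i$ is not contained in $N$.
By Lemma~\ref{lem:inout} we have $C_i \subseteq B$ and $\delta(C_i/N) = 0$.
Hence $C_i = B$ as $B$ is primitive over $N$.

\medskip
Now suppose that there is $b \in F \cap B$, and suppose towards a contradiction that no $C_i$ is contained in $B$.
After reindexing, $C_1,\ldots,C_p$ are contained in $N$ and each of $C_{p+1},\ldots,C_t$ meets both $N$ and $B$.
For each $i \le p$ some edge in $F \cup C_i$ contains $b$ and meets $C_i$.
These $p$ edges are distinct and are counted by $e(F/N)$.
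Hence $\delta(F/N) \le |F| - p$.
For $i > p$ we have
$$\delta(C_i/N \cup F \cup C_{p+1} \cup \cdots \cup C_{i-1}) \le \delta(C_i/F \cup (C_i \cap N)) = -\delta(C_i \cap N/F) \le -1.$$
Summing, we get $\delta(F \cup C_{p+1} \cup \cdots \cup C_t/N) \le |F| - t$.
This is negative as $t > \mu(\rho) \ge |F|$, which contradicts $N \le E$.

\medskip
So in either case some $C_i$ is contained in $B$.
Every point of $F$ lies on an edge meeting this $C_i$, and every edge meeting $B$ lies in $A \cup B$.
Hence $F \subseteq A \cup B$.
\end{proof}

We say that $N \in \Cal K$ is \textbf{full} if no hypergraph of the form $N[\sigma,A]$ is in $\Cal K$.

\begin{lemma}\label{lem:full}
The full hypergraphs form an elementary class of $L$-structures, and this class has a countable member.
\end{lemma}

\begin{proof}
Fix a pattern $\sigma$ and let $N \in \Cal K$.
By Lemma~\ref{lem:amalgam}, $N[\sigma,A] \notin \Cal K$ if and only if $N[\sigma,A]$ has $\mu(\rho) + 1$ disjoint copies of $\rho$ over some tuple, for some pattern $\rho$ with no more vertices than $\sigma$.
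Up to isomorphism there are finitely many such $\rho$.
So there is $n$, depending only on $\sigma$, such that $N[\sigma,A] \notin \Cal K$ if and only if $X[\sigma,A]$ fails to be $\mu$-bounded for some $A \subseteq X \subseteq N$ with $|X| \le n$.
This is a first order condition on $A$.
The first claim now follows from Lemma~\ref{lem:elementary}.

\medskip
For the second claim we build a chain $G = N_0 \subseteq N_1 \subseteq \cdots$ in $\Cal K$.
At step $i$ we consider a pair $(\sigma,A)$ with $A$ a tuple from $N_i$.
We let $N_{i+1} = N_i[\sigma,A]$ if this is in $\Cal K$, and let $N_{i+1} = N_i$ otherwise.
We arrange that every pair over $M = \bigcup_i N_i$ is considered infinitely often.
Then $M$ is countable and $M \in \Cal K$.
Fix $(\sigma,A)$.
Distinct successful steps for this pair add disjoint copies of $\sigma$ over $A$, so at some step $N_i[\sigma,A]$ is not $\mu$-bounded.
As $N_i[\sigma,A]$ embeds into $M[\sigma,A]$ we have $M[\sigma,A] \notin \Cal K$.
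\end{proof}

\subsection{Strong minimality}
Let $M$ be a full hypergraph.
``Strong'' now means ``strong in $M$''.

\begin{lemma}\label{lem:extend}
Suppose that $f \colon Y \to Y'$ is an isomorphism between strong sets and $B \subseteq M$ is primitive over $Y$.
Then $f$ extends to an isomorphism $Y \cup B \to Y' \cup C$ for some $C \subseteq M$ which is primitive over $Y'$.
\end{lemma}

\begin{proof}
The set $B$ is a copy of a pattern $\sigma$ over its base $A$.
Let $E = M[\sigma,f(A)]$ and $B' = E \setminus M$.
Then $f$ extends to an isomorphism $Y \cup B \to Y' \cup B'$, so $Y' \cup B'$ is $\mu$-bounded.
We have $Y' \le M \le E$ and $\delta(B'/Y') = 0$, so $Y' \cup B' \le E$.

\medskip
As $M$ is full there are disjoint copies $C_1,\ldots,C_t$ of some $\rho$ over some $F$ in $E$ with $t > \mu(\rho)$.
By Lemma~\ref{lem:amalgam} we have $F \subseteq Y' \cup B'$.
As $Y' \cup B'$ is $\mu$-bounded, one of the copies, call it $C$, is not contained in $Y' \cup B'$.
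By Lemma~\ref{lem:inout} we have $C \subseteq M \setminus Y'$.
No edge of $E$ meets both $B'$ and $M \setminus Y'$, while every point of $F$ lies on an edge meeting $C$.
So $F$ is disjoint from $B'$.
Hence $F \subseteq Y'$, and by Lemma~\ref{lem:amalgam} $B'$ is itself a copy of $\rho$ over $F$.

\medskip
So $B'$ and $C$ are both copies of $\rho$ over $F$ which are disjoint from $Y'$.
By Lemma~\ref{lem:inout} neither has any further edges over $Y'$.
Hence $C$ is primitive over $Y'$ and there is an isomorphism $Y' \cup B' \to Y' \cup C$ fixing $Y'$ pointwise.
\end{proof}

We say that $Z \subseteq M$ is \textbf{closed} if $\delta(X/Z) > 0$ for every finite $X \subseteq M$ not contained in $Z$.
Equivalently, $Z$ is strong and no subset of $M$ is primitive over $Z$.
We record two properties of a closed set $Z$.
\begin{enumerate}[leftmargin=*, label=(\alph*)]
\item If $B$ is primitive over a subset of $Z$ then $B \subseteq Z$.
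This follows from Lemma~\ref{lem:inout}.
\item If $a \in M \setminus Z$ then $a$ lies on no edge in $Z \cup \{a\}$, and $Z \cup \{a\}$ is strong.
Indeed $\delta(\{a\}/Z) = 1$, so $\delta(X/Z \cup \{a\}) = \delta(X \cup \{a\}/Z) - 1 \ge 0$ for all finite $X$.
\end{enumerate}

\begin{lemma}\label{lem:closure}
Every finite subset of $M$, and every countable strong subset of $M$, is contained in a countable closed set.
\end{lemma}

\begin{proof}
Let $X$ be finite.
As $G \le M$ we can choose a finite $X' \supseteq X$ minimizing $\delta(X'/G)$.
Then $G \cup X'$ is strong by (\ref{eq:add}).
So it suffices to treat a countable strong set $Y$.

\medskip
Suppose that $B, B'$ are primitive over $Y$.
Applying Lemma~\ref{lem:inout} to the strong set $Y \cup B$, we see that $B'$ is either disjoint from $B$ or contained in $B$, and in the latter case $B' = B$.
There are countably many patterns up to isomorphism and countably many finite tuples from $Y$.
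So by $\mu$-boundedness only countably many sets are primitive over $Y$.
Let $Y^+$ be the union of $Y$ with all of them.
Adding them one at a time and applying Lemma~\ref{lem:inout} shows that $Y^+$ is strong.

\medskip
Let $Y_0 = Y$, $Y_{i+1} = Y_i^+$, and $Z = \bigcup_i Y_i$.
Then $Z$ is countable and strong.
If $B$ is primitive over $Z$ then its base lies in some $Y_i$, so $B$ is primitive over $Y_i$ and $B \subseteq Y_{i+1} \subseteq Z$, which is absurd.
Hence $Z$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:full} there is a countable full hypergraph $M_0$, and an $\aleph_1$-saturated elementary $L$-extension $M$ of $M_0$ is again full.
Note that $M$ is uncountable as $G$ is infinite.
It is enough to show that every definable subset of $M$ is finite or cofinite.

\medskip
Let $\Cal I$ be the set of isomorphisms between countable strong subsets of $M$.
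We show that $\Cal I$ is a back-and-forth system.
Fix $f \in \Cal I$ and $a \in M$.
By Lemma~\ref{lem:closure} there are countable closed sets $Z, Z'$ containing the domain and range of $f$, respectively.
By Zorn's lemma there is a maximal $g \in \Cal I$ extending $f$ with domain in $Z$ and range in $Z'$.
If some $B$ were primitive over the domain of $g$ then Lemma~\ref{lem:extend} and (a) would give a proper extension of $g$ of the same kind.
So the domain of $g$ is closed, and by symmetry so is the range.
If $a$ is not in the domain of $g$ then pick any $a' \in M$ outside the range of $g$.
By (b), sending $a$ to $a'$ extends $g$ to an element of $\Cal I$.
This proves the forth property, and $\Cal I$ is closed under inverses.
Hence every element of $\Cal I$ is elementary in the language $\{R\}$.

\medskip
Let $D \subseteq M$ be definable.
By Lemma~\ref{lem:closure} it is definable in the language $\{R\}$ over a countable closed set $Z$.
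If $a,a' \in M \setminus Z$ then by (b) the map fixing $Z$ pointwise and sending $a$ to $a'$ is in $\Cal I$.
So either $D$ or $M \setminus D$ is contained in $Z$.
By $\aleph_1$-saturation a countable definable set is finite.
\end{proof}

\section{Speeds}\label{section:speed}
We first derive Theorem~C.
Given a $k$-hypergraph $H$ and $d \ge 1$, let $H^{(d)}$ be the $kd$-hypergraph on $H \times [d]$ whose edges are the sets $E \times [d]$ for $E$ an edge of $H$.
Given a finite $X \subseteq H \times [d]$, let $X^-$ be the set of $v \in H$ with $\{v\} \times [d] \subseteq X$.
Then we have
\begin{equation}\label{eq:blowup}
e(X) = e(X^-) \quad \text{and} \quad |X^-| \le |X|/d.
\end{equation}

\begin{proof}[Proof of Theorem~C]
By (\ref{eq:blowup}) $H^{(d)}$ is eventually $(\lambda/d)$-sparse, and $\lambda/d < 1$.
By Proposition~\ref{prop:main} there is a countable strongly minimal $kd$-hypergraph $M$ with $H^{(d)} \le M$.
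Let $\iota(v) = ((v,1),\ldots,(v,d))$ and let $\varphi$ be $R(x_1,\ldots,x_k)$, where each $x_i$ is a tuple of $d$ variables.
\end{proof}

We next show that there are many hypergraphs whose small subsets are sparse.
This is a routine first moment argument.

\begin{lemma}\label{lem:count}
Suppose that $k \ge 2$, $1 \le \gamma < k$, and $\lambda > 1/(k - \gamma)$.
Then there are $D, \eta > 0$ such that $2^{\Omega(m^\gamma \log m)}$ of the $k$-hypergraphs on $[m]$ satisfy both of the following.
\begin{enumerate}[leftmargin=*, label=(\roman*)]
\item $e(X) \le D|X|^\gamma$ for all $X \subseteq [m]$.
\item $e(X) \le \lambda |X|$ for all $X \subseteq [m]$ with $|X| \le m^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon = k - \gamma$.
Fix $D \ge \max(6,1/\varepsilon)$, and fix $\eta > 0$ such that $\lambda(\varepsilon - k\eta) \ge 1 + \eta$.
Let $n = \lfloor m^\gamma \rfloor$.
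Choose $k$-element subsets $E_1,\ldots,E_n$ of $[m]$ uniformly and independently, and consider the hypergraph with these edges.

\medskip
Let $X \subseteq [m]$ have $x \ge 1$ elements.
Each $E_i$ lies in $X$ with probability at most $(x/m)^k$.
So for any integer $t \ge 1$ the probability that $e(X) \ge t$ is at most $u^t/t!$, where
$$u = m^\gamma (x/m)^k = x^\gamma (x/m)^\varepsilon = x^k m^{-\varepsilon}.$$
First take $t = \lceil Dx^\gamma \rceil$.
We have $t! \ge (t/3)^t$ and $t \ge Dx$, so $X$ violates (i) with probability at most
$$\left(\frac{3u}{t}\right)^t \le \left(\frac{1}{2}\left(\frac{x}{m}\right)^\varepsilon\right)^{Dx} \le \left(\frac{x}{64m}\right)^x.$$
There are at most $(3m/x)^x$ sets of size $x$.
So (i) fails with probability at most $\sum_{x \ge 1} (3/64)^x < 1/4$.

\medskip
Now suppose $x \le m^\eta$ and take $t = \lfloor \lambda x \rfloor + 1$.
Then $u \le m^{k\eta - \varepsilon} \le 1$, so $X$ violates (ii) with probability at most $u^{\lambda x} \le m^{-(1+\eta)x}$.
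So (ii) fails with probability at most $\sum_{x \ge 1} m^{-\eta x}$, which is less than $1/4$ for large $m$.

\medskip
Hence for large $m$ at least half of the $\binom{m}{k}^n$ sequences $E_1,\ldots,E_n$ give a hypergraph satisfying (i) and (ii).
Any one hypergraph comes from at most $n^n$ sequences.
As $\binom{m}{k} \ge (m/k)^k$ we get at least $\frac{1}{2}(m^\varepsilon/k^k)^n$ hypergraphs.
\end{proof}

\begin{proof}[Proof of Theorem~A]
We first prove (2).
As $\gamma < k - 1/d$ we can fix $\lambda$ with $1/(k - \gamma) < \lambda < d$.
Let $D,\eta$ be as in Lemma~\ref{lem:count}.
Let $H$ be the disjoint union, over all $m \ge 1$, of all $k$-hypergraphs on $[m]$ satisfying (i) and (ii).
For each $s$ only finitely many of these have $m^\eta < s$.
So $H$ is eventually $\lambda$-sparse.
Let $M$ and $\varphi$ be as in the proof of Theorem~C and let $G = H^{(d)}$.
Every hypergraph on $[m]$ satisfying (i) and (ii) is induced by $\varphi$, so $\log s_\varphi(m) = \Omega(m^\gamma \log m)$.

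\medskip
For the matching upper bound let $X$ be a finite subset of $M$.
Apply (\ref{eq:blowup}) and (i) in each piece of $G$ and sum.
As $\gamma \ge 1$ this gives $e(X \cap G) \le D|X|^\gamma$.
As $G \le M$, at most $|X|$ edges in $X$ are not contained in $G$.
So $e(X) \le (D+1)|X|^\gamma$.
The relation induced by $a_1,\ldots,a_m \in M^d$ is determined by the equalities between the $dm$ coordinates of the $a_i$ together with the list of edges among these coordinates.
Hence
$$s_\varphi(m) \le (dm)^{dm}\left((dm)^{kd} + 1\right)^{(D+1)(dm)^\gamma},$$
so $\log s_\varphi(m) = O(m^\gamma \log m)$.

\medskip
We now prove (1), by the encoding which Alon uses for graphs in \cite{alon}.
Let $\Sa M$ be strongly minimal and fix $a_1,\ldots,a_m \in M^d$.
For each $(i_2,\ldots,i_k) \in [m]^{k-1}$ call $\{ i \in [m] : \Sa M \models \varphi(a_i,a_{i_2},\ldots,a_{i_k})\}$ a fiber.
We claim that there is a linear order on $[m]$ in which every fiber separates at most $q = O(m^{1 - 1/d})$ consecutive pairs, where $q$ does not depend on the $a_i$.
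If $d \ge 2$ this follows from Facts~\ref{fact:vc} and \ref{fact:cross}.
If $d = 1$ then there is $C$ such that each instance of $\varphi(x_1;x_2,\ldots,x_k)$ or its negation has at most $C$ solutions.
So any order in which the indices of equal $a_i$ are consecutive works, with $q = 2C$.
Once the order is fixed there are at most $2m^q$ possibilities for each fiber.
Hence $s_\varphi(m) \le m!\,(2m^q)^{m^{k-1}}$, which gives (1).
\end{proof}

\section{Types in $2$-dependent theories}\label{section:types}
Theorem~B follows from Proposition~\ref{prop:types} and Theorem~A(2), applied with $d$ large enough that $\gamma < k - 1/d$.

\begin{proposition}\label{prop:types}
Let $\Sa M$ be a countable $\nip$ structure and $\varphi(x_1,\ldots,x_k)$ be a formula with each $|x_i| = d$.
Then there is a structure $\Sa N$ with $2$-dependent theory and a formula $\psi(x;y_1,\ldots,y_k)$ in single variables such that
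$$s_\varphi(m) \le \pi_\psi(m) \le s_\varphi(km) \quad \text{for all } m \ge 1.$$
\end{proposition}

We obtain $\Sa N$ by attaching a generic binary function to $\Sa M$.
Composing $\nip$ relations with arbitrary functions is an idea of Chernikov and Hempel~\cite{ch}; see \cite{walsberg} for a general theory of such compositions.

\begin{proof}
Let $P$ be a countably infinite set and $f \colon P^2 \to M^d$ be a function with the following extension property.
For any distinct $p_1,\ldots,p_n \in P$, the tuple
$$\big(f(p,p), f(p,p_1), f(p_1,p), \ldots, f(p,p_n), f(p_n,p)\big)$$
takes every value in $(M^d)^{2n+1}$ as $p$ ranges over $P \setminus \{p_1,\ldots,p_n\}$.
As $M$ is countable we can construct $P$ and $f$ by adding one point at a time.
Let $\Sa N$ be the two-sorted structure $(\Sa M,P,f)$.
The reduct $(\Sa M,P)$, in which $P$ is a pure set, is $\nip$.

\medskip
We let $p,p_1,p_2,\ldots$ be variables of sort $P$.
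An \textbf{$\Sa M$-condition} is the result of substituting coordinates of terms $f(p_i,p_j)$ for some of the free variables in a formula of $\Sa M$.
A formula is \textbf{basic} if it is a boolean combination of $\Sa M$-conditions and equalities between variables of sort $P$.
We show that every formula is equivalent in $\Sa N$ to a basic formula.
A basic formula is equivalent to a disjunction of formulas $\alpha \land \chi$, where $\alpha$ decides all equalities between the variables of sort $P$ and $\chi$ is an $\Sa M$-condition.
So it suffices to eliminate an existential quantifier in front of $\alpha \land \chi$.

\medskip
A quantifier over $M$ is absorbed into $\chi$.
Consider $\exists p\,(\alpha \land \chi)$.
If $\alpha$ implies $p = p_i$ for some other variable $p_i$ then substitute $p_i$ for $p$.
Otherwise, first replace each of the other variables of sort $P$ in $\chi$ by a fixed representative of its $\alpha$-equality class.
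By the extension property the terms involving $p$ now take arbitrary independent values.
So we may replace these terms with new existentially quantified variables of sort $M$, and drop the conjuncts of $\alpha$ involving $p$.
The result is basic.

\medskip
Now let $\theta(u_1;u_2,u_3)$ be any formula.
We may suppose that $\theta$ is basic.
Then $\theta$ is obtained from a formula of $(\Sa M,P)$ by substituting terms which each involve at most two variables, and hence at most two of the $u_i$.
By Fact~\ref{fact:comp} $\theta$ is $2$-dependent.
So the theory of $\Sa N$ is $2$-dependent.

\medskip
Finally, let $x,y_1,\ldots,y_k$ be variables of sort $P$ and let $\psi$ be $\varphi(f(x,y_1),\ldots,f(x,y_k))$.
Let $A \subseteq P$ have $m$ elements.
By the extension property every function $A \to M^d$ is of the form $y \mapsto f(p,y)$ for some $p \in P$.
So there are at least $s_\varphi(m)$ $\psi$-types over $A^k$.
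Conversely, let $A_1,\ldots,A_k \subseteq P$ each have $m$ elements.
Every $\psi$-type over $A_1 \times \cdots \times A_k$ is realized by some $p \in P$, and is determined by the relation which $\varphi$ induces on the $km$ tuples $f(p,a)$ for $i \in [k]$ and $a \in A_i$.
So there are at most $s_\varphi(km)$ such types.
\end{proof}

\end{document}
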